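\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\eps{\varepsilon}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\E{\mathbb{E}}
\def\I{\mathcal{I}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\ep{\mathbf{e}_p}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{On the distribution of $\binom{n}{k} \bmod p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-zero entries in the first $N$ rows of Pascal's triangle are equidistributed modulo every large prime $p$, with a power saving, provided $N \ge p^{3/4+\eps}$. Moreover, for all but $O(p^{1/2+\eps})$ rows $n<p$, every non-trivial exponential sum over the $n$-th row is at most $p^{1-\eta}$, where $\eta=\eta(\eps)>0$. As a corollary, a conjecture of Bradley et al.\ on the frequencies of residues in the first $p$ rows holds on average over intervals. The main ingredient is an irreducibility theorem for plane curves passing through a square grid.
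\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Lucas' theorem, Pascal's triangle modulo a prime $p$ is assembled from scalar multiples of its first $p$ rows. To describe how its entries are distributed, for $a\in\F_p^*$ put
$$
R_N(a) := \#\Big\{(n,k):\ 0\le k\le n<N,\ \binom nk\equiv a \bmod p\Big\},\qquad T_N := \sum_{a\in\F_p^*}R_N(a).
$$
When $p$ is fixed, the self-similarity of the triangle makes these numbers well understood, see Garfield and Wilf \cite{GW}, Barat and Grabner \cite{BG}, and Lane \cite{Lane}.

\begin{theorem*}[\bf Barat--Grabner]
Fix a prime $p$ and $a\in\F_p^*$. Then $R_N(a)\sim T_N/(p-1)$ as $N\to\infty$.
\end{theorem*}

The strategy behind this result needs $N$ to have many digits in base $p$. It gives no information on the first $p$ rows themselves, whose distribution has remained conjectural. Bradley et al.\ \cite{Bradley} (see also \cite[Conjecture 4.1]{Lane}) conjectured that
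$$
R_p(a)=\big(\tfrac12+o(1)\big)p \qquad (a\ne\pm1)
$$
as $p\to\infty$. In particular, the fractional parts of the numbers $\binom nk/p$ should become equidistributed in $[0,1)$. To our knowledge, even this was open. We prove it for all primes, and already for fewer than $p$ rows.

In the statements below, $0<\eps\le1/4$ is fixed and $\eta:=\eps^2/20000$.

\begin{theorem}\label{thm:triangle}
Let $N\ge p^{3/4+\eps}$, and let $\I\subseteq\F_p^*$ be an arithmetic progression. Then
$$
\sum_{a\in\I}R_N(a)=\Big(\frac{|\I|}{p}+O(p^{-\eta})\Big)T_N.
$$
\end{theorem}

\begin{corollary}
There is an absolute constant $c>0$ such that the mean value of $R_p(a)$ over any interval $\I\subseteq\F_p^*$ of length at least $p^{1-c}$ is $(\frac12+o(1))p$.
\end{corollary}

The conjecture for an individual residue $a$ remains open.

Equidistribution is a question about exponential sums, and we write $\ep(t):=e^{2\pi it/p}$. The closest earlier estimates are due to Garaev, Luca, and Shparlinski. They showed that the products $m!\,n!$ with $m,n<p^{1/2+\eps}$ are equidistributed modulo $p$ \cite{GLS05}, and they also treated products of two Catalan numbers or of two middle binomial coefficients \cite{GLS07}. These sums are bilinear. In $\binom nk$, the factor $(n-k)!$ ties the two variables together. Nevertheless, we obtain cancellation even within a single row, for almost every row.

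\begin{theorem}\label{thm:rows}
Let $1\le N\le p$. Then all but $O(p^{3/2+\eps}/N)$ of the integers $0\le n<N$ satisfy
$$
\max_{\lambda\in\F_p^*}\bigg|\sum_{k=0}^{n}\ep\Big(\lambda\binom nk\Big)\bigg|\le Np^{-\eta}.
$$
\end{theorem}

For $N=p$ this leaves $O(p^{1/2+\eps})$ exceptional rows. Some exceptions are necessary, since the row $n=p-1$ consists of the residues $\pm1$.

We record three applications. Put $P_h(x):=(x+1)(x+2)\cdots(x+h)$. Weil's bound for the sum in (ii) below is non-trivial only when $j\ll\sqrt p$.

\begin{corollary}\label{cor:appl}
\begin{enumerate}
\item[(i)] For all but $O(p^{1/2+\eps})$ integers $n\in[p/2,p)$, every residue modulo $p$ is a sum of $\lceil2/\eta\rceil$ entries of the $n$-th row.
\item[(ii)] For all but $O(p^{1/2+\eps})$ integers $0\le j<p$, and for all $\lambda\in\F_p^*$,
$$
\sum_{x\in\F_p}\ep(\lambda P_j(x))=j+O(p^{1-\eta}).
$$
\item[(iii)] Fix $r\ge0$. There is $c=c(\eps,r)>0$ such that for all but $O(p^{1/2+\eps})$ integers $0\le n<p$, and for all intervals $\I_0,\dots,\I_r\subseteq\F_p$,
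$$
\#\Big\{0\le k\le n:\ \binom{n}{k+l}\in\I_l\text{ for }0\le l\le r\Big\}=(n+1)\prod_{l=0}^r\frac{|\I_l|}{p}+O(p^{1-c}).
$$
\end{enumerate}
\end{corollary}

Our strategy is the following. A short piece of a row is determined by three residues: two for its position and one for its first entry. We replace the sum over a row by an average of short sums, as Niederreiter and Shparlinski \cite{NS} do for orbits of polynomial maps, and count the triples for which the short sum is large. To do so, we show that translates of the set of such triples have small pairwise intersections. Controlling pairwise intersections by curves built from the polynomials $P_h$ is a method of Garaev and Hern\'andez \cite{GH}. Grebennikov, Sagdeev, Semchankau, and Vasilevskii \cite{GSSV} obtained sharp main terms in it by proving that, for prime degrees, the curves are absolutely irreducible.

We need a sharp main term too. The triangle occupies fewer than $p^2$ of the $p^3$ triples, and a single extra component of our curves would contribute about $p^2$ to the count. However, in our curves the variables are not separated. Their degree is a power of $p$, so irreducibility cannot be transferred from characteristic zero by results such as \cite{Ruppert} either. Most of the paper is therefore devoted to the next theorem. Call a line a \emph{grid line} if it contains at least two points of $\{-h,\dots,-1\}^2\subseteq\F_p^2$.

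\begin{theorem}\label{thm:irr}
Let $d$ be larger than a suitable absolute constant, and let $d^{60}\le h<p/2$. Let $A,B\in\F_p[x,y]$ be non-zero polynomials of degree at most $d$. Then, apart from common factors of $A$ and $B$ and equations of grid lines, the polynomial
$$
A(x,y)P_h(x)-B(x,y)P_h(y)
$$
has at most one irreducible factor over $\overline{\F}_p$, up to scalars.
\end{theorem}

We have not tried to optimize the constants $60$ and $20000$.

Section 2 contains notation and two general lemmas. Theorem \ref{thm:irr} is proved in Section 3 and applied to short sums in Section 4. We deduce Theorem \ref{thm:rows} in Section 5, and Theorem \ref{thm:triangle} and Corollary \ref{cor:appl} in Section 6.

\section{Conventions and Auxiliary Results}

The prime $p$ is assumed to be large. Constants implied by $O$ and $\ll$ may depend on $\eps$ and $r$ only. The degree of a polynomial is its total degree, and subscripts $x,y$ denote partial derivatives. We write $\K:=\overline{\F}_p$, and $I:=\{-h,\dots,-1\}$ for the set of roots of $P_h$.

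For a point $z$ of the projective plane over $\K$, let $\OO_z$ be the local ring at $z$. A ternary form is regarded as an element of $\OO_z$ after division by a power of a linear form not vanishing at $z$. The \emph{length} of a homogeneous ideal $J$ is
$$
\operatorname{len}J:=\sum_z\dim_\K\OO_z/J\OO_z .
$$
By B\'ezout's theorem, coprime forms of degrees $a$ and $b$ generate an ideal of length $ab$.

\begin{lemma}\label{lem:bezout}
Let $J$ be generated by ternary forms of degree at most $s$ without a common factor. Then $\operatorname{len}(J+(E))\le s\deg E$ for every non-zero form $E$. In particular, $\operatorname{len}J\le s^2$.
\end{lemma}
\begin{proof}
Among the forms of degree $s$ in $J$, the multiples of a given irreducible form make up a proper subspace. Since $\K$ is infinite, $J$ contains a form of degree $s$ coprime to $E$, and B\'ezout's theorem applies. For the last assertion take $E$ to be a non-zero generator.
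\end{proof}

The next lemma rests on the difference equation of the discrete Chebyshev polynomials, see \cite{NSU}.

\begin{lemma}\label{lem:band}
Let $\rho\ge0$ be an integer with $4\rho+4\le h<p/2$, and let $\Psi:I\times I\to\K$. Suppose that for every $s$ and every polynomial $q$ of degree $s$, both functions
$$
j\mapsto\sum_{i\in I}\Psi(i,j)q(i),\qquad i\mapsto\sum_{j\in I}\Psi(i,j)q(j)
$$
agree on $I$ with polynomials of degree at most $s+\rho$. Then for every point in the support of $\Psi$ there is another one, which differs from it by at most $4\rho+4$ in each coordinate.
\end{lemma}
\begin{proof}
Define an operator on functions $f:I\to\K$ by
$$
(Lf)(i):=(i+1)(i+h+1)\big(f(i+1)-f(i)\big)-i(i+h)\big(f(i)-f(i-1)\big).
$$
The values $f(0)$ and $f(-h-1)$ occur with coefficient zero. Thus $L$ is a symmetric tridiagonal matrix, and its entries next to the diagonal are non-zero. It maps $x^s$ to $s(s+1)x^s$ plus terms of lower degree. Since $2h<p$, the numbers $s(s+1)$ with $0\le s<h$ are distinct in $\K$. Hence $L$ has an eigenbasis of polynomials $f_0,\dots,f_{h-1}$ with $\deg f_s=s$, which are pairwise orthogonal for the form $\sum_if(i)g(i)$. In particular, $f_t$ is orthogonal to all polynomials of degree less than $t$. The hypothesis now gives
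\begin{equation}\label{eq:band}
\sum_{i,j\in I}\Psi(i,j)f_s(i)f_t(j)=0\qquad\text{if }|s-t|>\rho .
\end{equation}

Consider the polynomial
$$
\Pi(X,Y):=\prod_{l=0}^{\rho}\big((X-Y)^2-2l^2(X+Y)+l^2(l^2-1)\big).
$$
At $X=s(s+1)$, $Y=t(t+1)$, its $l$-th factor equals $((s-t)^2-l^2)((s+t+1)^2-l^2)$. So $\Pi$ vanishes there if $|s-t|\le\rho$. Let $L_1,L_2$ denote $L$ acting on the first and the second variable. By \eqref{eq:band}, the function $\Pi(L_1,L_2)\Psi$ is orthogonal to all the products $f_s(i)f_t(j)$, and so it is zero.

The polynomial $\Pi$ has degree $u:=2\rho+2$ and contains $X^u$ with coefficient $1$. Let $\Psi(i,j)\neq0$, and choose the sign so that $i':=i\pm u\in I$. The equation $(\Pi(L_1,L_2)\Psi)(i',j)=0$ is a linear relation between values of $\Psi$ at distance at most $u$ from $(i',j)$. Only the monomial $X^u$ contributes to the coefficient of $\Psi(i,j)$. This coefficient is a product of $u$ entries of $L$ next to the diagonal, so it is non-zero. Hence the relation involves another non-zero value of $\Psi$.
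\end{proof}

\section{On factors of $AP_h(x)-BP_h(y)$}

In this section $d,h,A,B$ are as in Theorem \ref{thm:irr}. We write $P:=P_h$ and
$$
G:=AP(x)-BP(y).
$$
Note that $G\ne0$, because $h>d$. Theorem \ref{thm:irr} is an immediate consequence of the following two lemmas.

\begin{lemma}\label{lem:small}
An irreducible factor of $G$ over $\K$ of degree at most $h/d^3$ either divides both $A$ and $B$, or defines a grid line.
\end{lemma}

\begin{lemma}\label{lem:large}
If $G$ has non-proportional irreducible factors over $\K$ of degrees $a$ and $b$, then $ab\le h^2/d^6$.
\end{lemma}

Both are proved at the end of the section, after some preparation for Lemma \ref{lem:large}. Two large factors would force $G$, and each of its translates, to have many singular points. We will find curves of fairly low degree through all these points at once. Auxiliary polynomials of this kind are familiar from value distribution theory with moving targets and its function field analogue \cite{Steinmetz,Vojta}.

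Let $K:=\K(x,y)$, and let $\tau$ be the automorphism $x\mapsto x+1$, $y\mapsto y+1$ of $K$. Then $P(x+1)=\kappa(x)P(x)$, where $\kappa(x):=(x+h+1)/(x+1)$. Introduce variables $u_0,u_1,v_0,v_1$, which stand for the entries of
$$
\mathbf P:=\big(P(x),\,P'(x),\,P(y),\,P'(y)\big).
$$
Extend $\tau$ to an automorphism of $K[u_0,u_1,v_0,v_1]$ by
$$
\tau u_0=\kappa(x)u_0,\quad \tau u_1=\kappa(x)u_1+\kappa'(x)u_0,\quad
\tau v_0=\kappa(y)v_0,\quad \tau v_1=\kappa(y)v_1+\kappa'(y)v_0 .
$$
Substitution of $\mathbf P$ commutes with $\tau$. It sends the linear forms
$$
g_0:=Au_0-Bv_0,\qquad g_1:=A_xu_0+Au_1-B_xv_0,\qquad g_2:=A_yu_0-B_yv_0-Bv_1
$$
to $G,G_x,G_y$. These three forms are independent over $K$. They generate the ideal $\mathfrak p$ of the point of $\mathbb P^3(K)$ with coordinates
$$
X(A,B):=\big(AB^2,\ B(AB_x-A_xB),\ A^2B,\ A(A_yB-AB_y)\big).
$$
Indeed, a direct computation gives
\begin{equation}\label{eq:point}
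AB^2\cdot(u_0,u_1,v_0,v_1)-u_0X(A,B)=\big(0,\ B^2g_1-BB_xg_0,\ -ABg_0,\ AB_yg_0-ABg_2\big).
\end{equation}

For $t\ge0$ put
$$
A_t:=(\tau^tA)P_t(x+h)P_t(y),\qquad B_t:=(\tau^tB)P_t(y+h)P_t(x),\qquad X_t:=X(A_t,B_t),
$$
so that $A_tu_0-B_tv_0=P_t(x)P_t(y)\,\tau^tg_0$. The forms $g_1,g_2$ are the formal partial derivatives of $g_0$. Formal differentiation commutes with $\tau$, and the span of $g_0,g_1,g_2$ does not change when $g_0$ is multiplied by an element of $K^*$. Therefore $\tau^t\mathfrak p$ is the ideal of the point $X_t$.

Choose the parameters
$$
D:=d^7,\qquad \ell:=\binom{D+3}{3},\qquad d_1:=d+2\ell,\qquad w:=3d_1D\ell\le d^{49}.
$$
For $t<\ell$, the polynomials $A_t,B_t$ have degree at most $d_1$. Let $\mathsf M:=(\mu(X_t))_{t,\mu}$, where $0\le t<\ell$ and $\mu$ runs over the $\ell$ monomials of degree $D$ in $u_0,u_1,v_0,v_1$. All minors of $\mathsf M$ are polynomials of degree at most $w$.

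\begin{lemma}\label{lem:det}
We have $\det\mathsf M\ne0$.
\end{lemma}
\begin{proof}
We adapt the usual proof of H\"older's theorem on the gamma function \cite{Holder}. Let $S_t$ be the $K$-space of forms of degree $D$ vanishing at $X_0,\dots,X_{t-1}$. Then $\dim S_0=\ell$ and $S_{t+1}=\mathfrak p\cap\tau S_t$. Suppose that $S_\ell\neq0$. Then $S_{t+1}=S_t\ne0$ for some $t<\ell$. The space $S:=S_t$ satisfies $S\subseteq\mathfrak p$ and $S\subseteq\tau S$, so $\tau S=S$ by comparing dimensions.

Order the monomials by their degree in $(u_1,v_1)$, breaking ties in any fixed way. If $\mu$ has degree $\nu$ in $(u_0,u_1)$, then $\tau\mu$ equals $\kappa(x)^\nu\kappa(y)^{D-\nu}\mu$ plus a combination of smaller monomials with the same $\nu$. Take a non-zero $Q\in S$ with the smallest possible leading monomial. It is unique up to a scalar, so $\tau Q=cQ$ for some $c\in K^*$. Its coefficient vector spans the kernel of a submatrix of $\mathsf M$. By Cramer's rule we may assume that the coefficients are polynomials of degree at most $w$.

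We will use twice that a non-zero $\tau$-invariant rational function has the same order along all the lines $x=i$ with $i\in\F_p$.

Write $Q=\sum_\nu Q_\nu$, where $Q_\nu$ has degree $\nu$ in $(u_0,u_1)$. Then $\tau Q_\nu=cQ_\nu$. If $Q_\nu\neq0$ has leading coefficient $q_\nu$, this gives
\begin{equation}\label{eq:c}
c=\kappa(x)^\nu\kappa(y)^{D-\nu}\,\tau q_\nu/q_\nu .
\end{equation}
If \eqref{eq:c} held for two values $\nu\ne\nu'$, the function $(q_\nu/q_{\nu'})(P(x)/P(y))^{\nu-\nu'}$ would be $\tau$-invariant. But it has order $\nu-\nu'$ along at least $h-2w>0$ of the lines $x=i$, and order $0$ along at least $p-h-2w>0$ of them. So only one $\nu$ occurs, and
$$
Q=q_\nu u_0^\nu v_0^{D-\nu}\,Q^*(\xi,\zeta),\qquad \xi:=u_1/u_0,\quad \zeta:=v_1/v_0 .
$$
By \eqref{eq:c}, the polynomial $Q^*\in K[\xi,\zeta]$ is $\tau$-invariant. It is not constant, since $Q$ vanishes at $X_0$ while $u_0$ and $v_0$ do not.

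The map $\tau$ shifts $\xi$ and $\zeta$ by elements of $K$, so it commutes with differentiation in $\xi$ and $\zeta$. As $D<p$, a suitable partial derivative of $Q^*$ is a $\tau$-invariant polynomial of the form $(\alpha\xi+\beta\zeta+\gamma)/q_\nu$. Here $\alpha,\beta,\gamma\in\K[x,y]$ have degree at most $w$, and $(\alpha,\beta)\ne(0,0)$. Substituting $\mathbf P$, we obtain the $\tau$-invariant function
$$
\frac1{q_\nu}\Big(\alpha\frac{P'(x)}{P(x)}+\beta\frac{P'(y)}{P(y)}+\gamma\Big).
$$
If $\alpha\ne0$, it has a pole along at least $h-2w$ of the lines $x=i$, and no pole along at least $p-h-w$ of them. This is a contradiction. If $\beta\ne0$, the same argument applies to the lines $y=i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Let $G_1,G_2$ be the two factors. For $0\le t<\ell$, let $J_t$ be the ideal generated by the homogenizations of $\tau^tG_1$ and $\tau^tG_2$. Then $\operatorname{len}J_t=ab$. We homogenize the entries of $\mathbf P$ to degree $h$ and those of $X_t$ to degree $3d_1$, keeping the same notation. The entries of $\mathbf P$ have no common zero in the projective plane, because $P$ is squarefree and $P(x),P(y)$ restrict to $x^h,y^h$ at infinity.

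The polynomial $A_tP(x)-B_tP(y)$ is divisible by $\tau^tG_1\cdot\tau^tG_2$. By the product rule, it and its two partial derivatives are sums of a multiple of $\tau^tG_1$ and a multiple of $\tau^tG_2$, each of degree at most $h+d_1$. So their homogenizations to degree $h+d_1$ lie in $J_t$. Let $\theta_t\ne0$ be the first entry of $X_t$. Identity \eqref{eq:point} for the pair $A_t,B_t$ gives $\theta_t\mathbf P\equiv P(x)X_t \bmod J_t$, and hence
\begin{equation}\label{eq:cong}
\theta_t^D\,\mu(\mathbf P)\equiv P(x)^D\mu(X_t) \mod J_t
\end{equation}
for every monomial $\mu$ of degree $D$.

The adjugate of $\mathsf M$ provides forms $\Lambda_0,\dots,\Lambda_{\ell-1}$ of degree $D$ in $u_0,u_1,v_0,v_1$ such that $\Lambda_s(X_t)=0$ for $s\ne t$, and $(\det\mathsf M)\,\mu=\sum_s\mu(X_s)\Lambda_s$ for all $\mu$. Put
$$
\Theta:=\prod_{t<\ell}\theta_t^D,\qquad H_s:=\Theta\,\Lambda_s(\mathbf P),\qquad E:=\Theta\det\mathsf M .
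$$
The $H_s$ are ternary forms of degree at most $Dh+2w$. The form $E$ has degree $2w$, and it is non-zero by Lemma \ref{lem:det}. Using \eqref{eq:cong}, we have
\begin{equation}\label{eq:H}
H_s\in J_t\quad(s\neq t),\qquad\qquad E\,\mu(\mathbf P)=\sum_s\mu(X_s)H_s .
\end{equation}

Let $H$ be the greatest common divisor of the $H_s$. Let $J$ be the ideal generated by the forms $(H_s/H)\,\tau^sG_1$ and $(H_s/H)\,\tau^sG_2$, where $0\le s<\ell$. These forms have no common factor, and their degrees are at most $(D+2)h$. By Lemma \ref{lem:bezout},
$$
\operatorname{len}J\le(D+2)^2h^2 .
$$

To bound this length from below, fix a point $z$, write $\OO:=\OO_z$, and consider the $\OO$-linear map
$$
\phi:\OO\to\bigoplus_{t<\ell}\OO/J_t\OO,\qquad f\mapsto(Hf,\dots,Hf).
$$
By \eqref{eq:H}, it vanishes on $J\OO$, and $\phi(H_s/H)$ has $H_s$ in position $s$ and zeros elsewhere. Some $\mu(\mathbf P)$ is a unit of $\OO$, so \eqref{eq:H} also shows that $E\in H_s\OO+J_s\OO$. Therefore the image of $\phi$ contains $\bigoplus_tE\cdot(\OO/J_t\OO)$. Summing dimensions over $z$ and applying Lemma \ref{lem:bezout} again, we get
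$$
\operatorname{len}J\ \ge\ \sum_{t<\ell}\big(\operatorname{len}J_t-\operatorname{len}(J_t+(E))\big)\ \ge\ \ell\big(ab-2w(h+d)\big).
$$
Together, the two bounds give
$$
ab\le4wh+\frac{(D+2)^2h^2}{\ell}\le\frac{4h^2}{d^{11}}+\frac{6h^2}{d^7}\le\frac{h^2}{d^6}.
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Write $G=G_1G_2$, where $G_1$ is irreducible of degree $a\le h/d^3$. Suppose that $G_1$ is not a common factor of $A,B$ and does not define a grid line. Then $G_1\nmid AB$. Indeed, if $G_1\mid A$, then $G_1\mid BP(y)$, while the factors of $P(y)$ define grid lines; the case $G_1\mid B$ is symmetric.

For $(i,j)\in I\times I$, put $\Psi(i,j):=(AB)(i,j)$ if $G_1(i,j)=0$, and $\Psi(i,j):=0$ otherwise. Let $Z$ be the support of $\Psi$. We first show that
\begin{equation}\label{eq:Z}
|Z|\ge a^2d^3/8 .
\end{equation}
By symmetry, assume that $a':=\deg_yG_1\ge a/2$. For all but at most $a+2d$ values $i\in I$, the polynomial $G_1(i,y)$ has degree $a'$ and $(AB)(i,y)$ is non-zero. For such $i$, the polynomial $G_1(i,y)$ divides $B(i,y)P(y)$. So it has at least $a'-d$ distinct roots in $I$, and at least $a'-3d$ of them give points of $Z$. If $a\ge12d$, this yields $|Z|\ge ah/8$, and \eqref{eq:Z} follows. If $a<12d$, the curves $G_1=0$ and $AB=0$ have at most $24d^2$ common points. Discard also the first coordinates of these points. For each remaining $i$, any root of $G_1(i,y)$ gives a point of $Z$. Thus $|Z|\ge h/2$, and \eqref{eq:Z} follows again.

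Next we use the logarithmic derivative of a factor, as in Ruppert's irreducibility criterion \cite{Ruppert}. On $I\times I$ we have $G_1G_2=0$, $G_x=AP'(x)$ and $G_y=-BP'(y)$. Considering separately the points where $G_1$ vanishes and those where it does not, we find
$$
\Psi(i,j)=\frac{(BG_2\,\partial_xG_1)(i,j)}{P'(i)}=-\frac{(AG_2\,\partial_yG_1)(i,j)}{P'(j)} .
$$
Both numerators have degree at most $h+2d-1$. By Lagrange interpolation, $\sum_{i\in I}i^l/P'(i)=0$ for $0\le l\le h-2$. Hence $\Psi$ satisfies the hypothesis of Lemma \ref{lem:band} with $\rho=2d$.

By that lemma and \eqref{eq:Z}, there is a non-zero vector $\mathbf v\in\F_p^2$ such that
$$
\#\{z\in Z:\ z+\mathbf v\in Z\}\ge\frac{|Z|}{(16d+9)^2}>a^2 .
$$
By B\'ezout's theorem, the curve $G_1=0$ coincides with its translate by $\mathbf v$. Take $z\in Z$ with $z+\mathbf v\in Z$. The curve contains the $p>a$ collinear points $z+t\mathbf v$, $t\in\F_p$. So it is the grid line through $z$ and $z+\mathbf v$, a contradiction.
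\end{proof}

\section{Properties of short sums}

Fix $r\ge0$. Let $\sigma\in\{1,-1\}$, and let $c_0,\dots,c_r\in\F_p$ be not all zero. In order to cover Corollary \ref{cor:appl}, we work with the array
$$
b(n,k):=\sigma^k\sum_{l=0}^rc_l\binom{n}{k+l}.
$$
All estimates will be uniform in $c_0,\dots,c_r$. Set
$$
d:=\lfloor p^{\eps/250}\rfloor,\qquad M:=d-r,\qquad m:=\lceil300/\eps\rceil .
$$
Define polynomials of degree at most $d$ over $\F_p$ by
$$
V_j(x,y):=(-1)^jP_j(y)P_{d-j}(x-d+j)\quad(0\le j\le d),\qquad U_j:=\sigma^j\sum_{l=0}^rc_lV_{j+l}\quad(0\le j<M).
$$
The $U_j$ have distinct degrees in $y$, so they are linearly independent.

Let $0\le k\le n-d$ and $n<p$. Put
\begin{equation}\label{eq:xy}
x:=k+d,\qquad y:=k-n-1,\qquad \omega(n,k):=\frac{\sigma^k\,n!}{(k+d)!\,(n-k)!}\in\F_p^* .
\end{equation}
Since $(-1)^jP_j(y)=(n-k)(n-k-1)\cdots(n-k-j+1)$, we have
\begin{equation}\label{eq:shift}
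b(n,k+j)=\omega(n,k)\,U_j(x,y),\qquad\quad \omega(n,k+h)=\omega(n,k)\,\frac{P_h(y)}{P_h(x)}
\end{equation}
for $0\le j<M$ and for even $h$ with $0\le h\le n-d-k$. So short sums along a row are described by the function
$$
W(x,y,z):=\bigg|\frac1M\sum_{j=0}^{M-1}\ep\big(zU_j(x,y)\big)\bigg|^{2m}.
$$

\begin{lemma}\label{lem:corr}
Let $d^{60}\le h\le p^{1/4}$. There is a set $\G\subseteq\F_p^2$, on which $P_h(x)P_h(y)\neq0$, such that $|\F_p^2\setminus\G|\ll h^2p^{3/2}$ and
$$
\sum_{(x,y)\in\G}\ \sum_{z\in\F_p^*}W\big(x,y,zP_h(x)\big)\,W\big(x+h,y+h,zP_h(y)\big)\ll h^2p^{3/2}.
$$
\end{lemma}
\begin{proof}
Choose $j_1,\dots,j_{2m}\in\{0,\dots,M-1\}$ uniformly and independently, and consider the random polynomial
$$
F:=U_{j_1}+\dots+U_{j_m}-U_{j_{m+1}}-\dots-U_{j_{2m}} .
$$
Then $W(x,y,z)=\E\,\ep(\pm zF(x,y))$ with either sign. By linear independence, $F=0$ only if the last $m$ indices are a permutation of the first $m$. Hence $\Pr(F=0)\le m!/M^m\le1/p$.

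Let $\pi(x,y)$ be the probability that $F$ is a non-zero polynomial vanishing at $(x,y)$. Such a polynomial has at most $dp$ zeros in $\F_p^2$, so $\sum_{x,y}\pi(x,y)\le dp$. Let $\G$ consist of the points that lie on no grid line and satisfy $\pi(x,y)\le p^{-1/2}$. Then $P_h(x)P_h(y)\ne0$ on $\G$, and
$$
|\F_p^2\setminus\G|\le h^4p+dp^{3/2}\ll h^2p^{3/2}.
$$

Let $\widetilde F$ be an independent copy of $F$, and put $A:=F(x,y)$, $B:=\widetilde F(x+h,y+h)$. Let $Y$ be the number of zeros of $AP_h(x)-BP_h(y)$ in $\G$. By orthogonality of characters, the sum in the lemma equals $p\,\E Y-|\G|$. So it is enough to show that
\begin{equation}\label{eq:EY}
\E Y\le p+O(h^2\sqrt p).
\end{equation}

The event $A=B=0$ contributes at most $p^{-2}\cdot p^2=1$ to $\E Y$. If exactly one of $A,B$ is zero, then $Y\le dp$, and this event contributes at most $2d$.

Now let $A,B$ be non-zero. Their common zeros in $\G$ contribute
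$$
\sum_{(x,y)\in\G}\pi(x,y)\,\pi(x+h,y+h)\le d\sqrt p .
$$
By Theorem \ref{thm:irr}, all the other zeros in $\G$ lie on the single remaining irreducible factor, if there is one. This factor is fixed by the Frobenius map up to a scalar, so it defines an absolutely irreducible curve over $\F_p$ of degree at most $h+d$. We apply Weil's bound in the following form \cite{AP}.

\begin{theorem*}[\bf Aubry--Perret]
An absolutely irreducible projective plane curve of degree $s$ over $\F_p$ has at most $p+1+(s-1)(s-2)\sqrt p$ points over $\F_p$.
\end{theorem*}

Thus the remaining factor has at most $p+O(h^2\sqrt p)$ zeros in $\G$, and \eqref{eq:EY} follows.
\end{proof}

\section{On exponential sums over rows}

Keep the notation of Section 4, and put
$$
\delta:=\frac{\eps^2}{2500},\qquad S(n):=\max_{\lambda\in\F_p^*}\bigg|\sum_{k=0}^n\ep\big(\lambda b(n,k)\big)\bigg| .
$$

\begin{lemma}\label{lem:main}
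Let $N\le p$ and $\N\subseteq\{0,\dots,N-1\}$. Then
$$
\sum_{n\in\N}S(n)\ll|\N|\,Np^{-\delta}+p^{3/2+\eps}.
$$
\end{lemma}
\begin{proof}
Let $\lambda_n$ attain the maximum in $S(n)$. Let $\B$ be the set of pairs $(n,k)$ with $n\in\N$, $0\le k\le n-d$, and
$$
\bigg|\frac1M\sum_{j=0}^{M-1}\ep\big(\lambda_nb(n,k+j)\big)\bigg|>p^{-\delta}.
$$
The sum of these short averages over $0\le k\le n-d$ differs from the sum over the whole row by $O(d)$. Therefore
\begin{equation}\label{eq:reduce}
\sum_{n\in\N}S(n)\le|\N|\,Np^{-\delta}+|\B|+O(dp).
\end{equation}

Let $h$ be even, with $d^{60}\le h\le2d^{61}$. Then $h\le p^{1/4}$, and we take $\G$ from Lemma \ref{lem:corr}. Suppose that both $(n,k)$ and $(n,k+h)$ lie in $\B$. Define $(x,y)\in\F_p^2$ by \eqref{eq:xy}; this point determines $(n,k)$. If $(x,y)\in\G$, put $z:=\lambda_n\omega(n,k)/P_h(x)\neq0$. By \eqref{eq:shift}, the term of the sum in Lemma \ref{lem:corr} indexed by $(x,y,z)$ exceeds $p^{-4m\delta}$. All terms of that sum are non-negative, so
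\begin{equation}\label{eq:pairs}
\big|\B\cap(\B+(0,h))\big|\ll h^2p^{3/2+4m\delta}\ll d^{122}p^{3/2+4m\delta}.
\end{equation}

The $d$ sets $\B_t:=\B+(0,2d^{60}t)$, $0\le t<d$, lie in a set of size $|\N|(N+2d^{61})$. By inclusion-exclusion and \eqref{eq:pairs},
$$
d\,|\B|\le\Big|\bigcup_t\B_t\Big|+\sum_{s<t}|\B_s\cap\B_t|\ll|\N|\,N+d^{124}p^{3/2+4m\delta}.
$$
Our parameters satisfy $d\ge p^{\delta}$, $d^{123}\le p^{\eps/2}$ and $4m\delta\le\eps/2$. Hence $|\B|\ll|\N|Np^{-\delta}+p^{3/2+\eps}$, and \eqref{eq:reduce} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
Let $\N$ be the set of $n<N$ with $S(n)>Np^{-\eta}$. Apply Lemma \ref{lem:main} with $\eps/2$ in place of $\eps$, so that $\delta$ becomes $2\eta$. We obtain
$$
|\N|\,Np^{-\eta}\ll|\N|\,Np^{-2\eta}+p^{3/2+\eps/2}.
$$
For large $p$ the first term on the right can be absorbed into the left side. Since $\eta<\eps/2$, it follows that
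\begin{equation}\label{eq:general}
\#\{0\le n<N:\ S(n)>Np^{-\eta}\}\ll p^{3/2+\eps}/N .
\end{equation}
Theorem \ref{thm:rows} is the case $b(n,k)=\binom nk$.
\end{proof}

\section{On equidistribution and its applications}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
We claim that for every $\lambda\in\F_p^*$,
\begin{equation}\label{eq:whole}
\sum_{a\in\F_p^*}R_N(a)\,\ep(\lambda a)\ll T_N\,p^{-\delta}.
\end{equation}
If $N\le p$, then $T_N\ge N^2/2$ and $p^{3/2+\eps}\le N^2p^{-\eps}$. So \eqref{eq:whole} follows from Lemma \ref{lem:main} with $\N=\{0,\dots,N-1\}$.

If $N>p$, write $N=N_1p+N_0$ with $0\le N_0<p$. Let $t$ be the number of entries of row $N_1$ that are non-zero modulo $p$. Pascal's rule gives $t\le2T_{N_1}$. By Lucas' theorem, the non-zero entries of the first $N$ rows split into $T_{N_1}$ non-zero multiples of the first $p$ rows and $t$ non-zero multiples of the first $N_0$ rows. By Lemma \ref{lem:main}, each of these blocks contributes $O(p^{2-\delta})$ to the sum. As $T_N\ge T_{N_1}p^2/2$, we get \eqref{eq:whole} in this case too.

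Now expand the indicator function of $\I$ in additive characters. The trivial character gives the main term $|\I|T_N/p$. By \eqref{eq:whole} and the standard bound $\sum_\lambda|\sum_{a\in\I}\ep(\lambda a)|\ll p\log p$, the other characters contribute $O(T_Np^{-\delta}\log p)=O(T_Np^{-\eta})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:appl}]
In all three parts we use \eqref{eq:general} with $N=p$.

\emph{Part (i).} Let $n\ge p/2$ be a row satisfying the bound of Theorem \ref{thm:rows}, and let $s:=\lceil2/\eta\rceil$. By orthogonality, the number of representations of any residue as a sum of $s$ entries of this row is at least $(n+1)^s/p-p^{s(1-\eta)}$. This is at least $2^{-s}p^{s-1}-p^{s-2}>0$.

\emph{Part (ii).} Put $n:=p-1-j$. The polynomial $P_j$ vanishes at the $j$ points $n+1,\dots,p-1$. For $0\le k\le n$ we have
$$
P_j(k)=j!\binom{k+j}{k}\equiv j!\,(-1)^k\binom nk \mod p .
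$$
It remains to take $b(n,k)=(-1)^k\binom nk$.

\emph{Part (iii).} Take $\sigma=1$, and apply \eqref{eq:general} with $\eps/2$ in place of $\eps$ to each non-zero integer vector $(c_0,\dots,c_r)$ with $|c_l|\le C:=p^{\eps/(2r+2)}$. There are $O(p^{\eps/2})$ such vectors. So, outside a set of $O(p^{1/2+\eps})$ rows, all the corresponding sums are at most $p^{1-\eta/4}$. For the remaining rows, the Erd\H{o}s--Tur\'an--Koksma inequality \cite{DT} bounds the error term by
$$
O\big(p/C+p^{1-\eta/4}(\log p)^{r+1}\big),
$$
which is $O(p^{1-c})$ for some $c=c(\eps,r)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} Y. Aubry and M. Perret, \emph{A Weil theorem for singular curves}, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, 1996, 1--7.

\bibitem{BG} G. Barat and P. J. Grabner, \emph{Distribution of binomial coefficients and digital functions}, J. London Math. Soc. 64 (2001), 523--547.

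\bibitem{Bradley} D. M. Bradley et al., \emph{On the relative frequency of residue classes in Pascal's triangle modulo a prime}, Fractals 27 (2019), 1950098.

\bibitem{DT} M. Drmota and R. F. Tichy, \emph{Sequences, Discrepancies and Applications}, Springer, 1997.

\bibitem{GH} M. Z. Garaev and J. Hern\'andez, \emph{A note on $n!$ modulo $p$}, Monatsh. Math. 182 (2017), 23--31.

\bibitem{GLS05} M. Z. Garaev, F. Luca, and I. E. Shparlinski, \emph{Exponential sums and congruences with factorials}, J. Reine Angew. Math. 584 (2005), 29--44.

\bibitem{GLS07} M. Z. Garaev, F. Luca, and I. E. Shparlinski, \emph{Exponential sums with Catalan numbers and middle binomial coefficients}, Indag. Math. 18 (2007), 23--37.

\bibitem{GW} R. Garfield and H. S. Wilf, \emph{The distribution of the binomial coefficients modulo $p$}, J. Number Theory 41 (1992), 1--5.

\bibitem{GSSV} A. Grebennikov, A. Sagdeev, A. Semchankau, and A. Vasilevskii, \emph{On the sequence $n! \bmod p$}, Rev. Mat. Iberoam. 40 (2024), 637--648.

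\bibitem{Holder} O. H\"older, \emph{Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. 28 (1887), 1--13.

\bibitem{Lane} C. Lane, \emph{Asymptotic distribution of residues in Pascal's triangle mod $p$}, arXiv:2309.12942.

\bibitem{NS} H. Niederreiter and I. E. Shparlinski, \emph{On the distribution and lattice structure of nonlinear congruential pseudorandom numbers}, Finite Fields Appl. 5 (1999), 246--253.

\bibitem{NSU} A. F. Nikiforov, S. K. Suslov, and V. B. Uvarov, \emph{Classical Orthogonal Polynomials of a Discrete Variable}, Springer, 1991.

\bibitem{Ruppert} W. M. Ruppert, \emph{Reducibility of polynomials $f(x,y)$ modulo $p$}, J. Number Theory 77 (1999), 62--70.

\bibitem{Steinmetz} N. Steinmetz, \emph{Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes}, J. Reine Angew. Math. 368 (1986), 134--141.

\bibitem{Vojta} P. Vojta, \emph{On algebraic points on curves}, Compositio Math. 78 (1991), 29--36.

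\end{thebibliography}

\end{document}
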